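\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A Short Proof of the Borovkov--Downes Formula for First Passage Time Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borovkov and Downes showed that the first passage density of a diffusion through a Lipschitz boundary is half the product of two factors: the transition density at the boundary, and the rate at which the non-crossing probability of the diffusion bridge vanishes as its end point approaches the boundary. We give a short proof of this theorem. A pathwise comparison reduces it to the fact that the maximum of a Brownian motion over $[0,h]$ has second moment $h$. By a separate argument, we show that the rate exists and is continuous for every locally Lipschitz boundary and every locally bounded drift.
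\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_s, s\ge 0)$ be a diffusion that stays in an open interval $I\subseteq\R$ and solves
\begin{equation}
\label{eq:sde}
  dX_s=\mu(X_s)\,ds+dW_s,\qquad X_0=x,
\end{equation}
where $(W_s)$ is a standard Brownian motion and $\mu$ is measurable and locally bounded on $I$. An equation with a non-vanishing diffusion coefficient $\sigma\in C^1$ takes this form after the substitution $u\mapsto\int^u dv/\sigma(v)$. Let $\tau$ be the time at which $(X_s)$ first crosses an upper boundary $g$. The main theorem of Borovkov and Downes \cite[Theorem~1]{BD} recovers the density of $\tau$ at $t$ from the probability of no crossing up to time $t$, given that $X_t$ is just below $g(t)$.

Our purpose is to give a simpler proof of that theorem. As in \cite{BD}, we find the probability of a first crossing in $(t,t+h]$. The original argument conditions on $X_t$, and must then estimate a crossing probability for each value of $X_t$ and integrate the estimates. We condition on the future noise instead. Up to an error of order $h$ caused by the drift and the boundary, a surviving path crosses when its distance from $g$ at time $t$ is less than
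\[
  M_h:=\max_{t\le s\le t+h}(W_s-W_t).
\]
If the surviving mass within distance $r$ of the boundary is about $cr^2$, then the mass lost is about $c\,\Exp M_h^2=ch$. So the density is $c$.

Section~\ref{sec:main} states the results and compares them with earlier work. The main theorem is proved in Section~\ref{sec:proof1}. Section~\ref{sec:proof2}, which is not needed for that proof, shows that the asymptotic hypothesis of the theorem always holds, and so also gives a short proof of \cite[Theorem~2]{BD}. Two examples follow in Section~\ref{sec:examples}. We do not discuss the separate result of \cite{BD} on G\^ateaux differentiability.

\section{Main Results}
\label{sec:main}

Fix $0\le a<b\le\infty$. Throughout, the function $g:[0,\infty)\to\R$ is locally Lipschitz on $(a,b)$, maps $(a,b)$ into $I$, and starts above the process:
\begin{equation}
\label{eq:start}
  g(0)>x,\qquad \liminf_{s\downarrow0}g(s)>x.
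\end{equation}
We write $\Pr_x$ and $\Exp_x$ for probability and expectation under \eqref{eq:sde}, and put
\[
  \tau:=\inf\{s>0:X_s>g(s)\},\qquad S_t:=\sup_{0\le s\le t}\,(X_s-g(s)).
\]
Two textbook facts about $(X_s)$ will be used.
\begin{itemize}
\item[(A)] It has a transition density $p(t,x,z)$ that is positive and continuous on $(0,\infty)\times I\times I$; see \cite[Section~4.11]{IM} or \cite[Section~II.1]{BS}.
\item[(B)] Since $\int_0^t\mu^2(X_s)\,ds<\infty$ a.s., its law on $C[0,t]$ is absolutely continuous with respect to that of Brownian motion started at $x$; see \cite[Theorem~7.4]{LS}.
\end{itemize}

\begin{thm}[Borovkov and Downes]
\label{th:main}
Suppose that, for each $t\in(a,b)$,
\begin{equation}
\label{eq:hyp}
  \Pr_x(S_t<0\,|\,X_t=z)=(f(t,x)+o(1))(g(t)-z)\qquad\text{as }z\uparrow g(t),
\end{equation}
where $f(t,x)$ is continuous in $t$. Then on $(a,b)$ the law of $\tau$ has the density
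\begin{equation}
\label{eq:formula}
  p_\tau(t)=\tfrac12 f(t,x)\,p(t,x,g(t)).
\end{equation}
\end{thm}

\begin{rem}
No uniformity in $t$ is required in \eqref{eq:hyp}, and any version of the conditional probability may be used. The local boundedness of $\mu$ and the second part of \eqref{eq:start} are implicit in \cite{BD}. The latter is automatic if $g$ is continuous at $0$, and it cannot simply be dropped. Indeed, take $X=W$, $g(0)=1$ and $g(s)=s^{1/4}$ for $s>0$. Then $S_t\ge0$ and so $f=0$, although $\Pr_0(1<\tau<2)>0$.
\end{rem}

\begin{rem}
The proof in \cite{BD} draws on that of Theorem~3.1 in \cite{DB}. Together they use truncations at distances $h^{1/4}$ and $h^{1/8}$ from the boundary, the explicit crossing probability for Brownian motion with drift, Mills' inequality, and the asymptotics of four Gaussian integrals. Here all of this is replaced by the implications \eqref{eq:sandwich} and one use of dominated convergence.

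Two other works contain closely related ideas. For a constant barrier, Duffie and Lando \cite{DL} used small-time scaling to identify a default intensity with the slope of a conditional density at the barrier. Comparison with a running extremum of the noise is used to bound the mass lost in mean-field models with absorption, for instance by Hambly, Ledger and S{\o}jmark \cite{HLS}.
\end{rem}

\begin{rem}
Formula \eqref{eq:formula} says that $p_\tau$ is half the inward slope of the density of the killed process at the boundary. The familiar formal derivation of this flux identity integrates the forward equation in space, and to justify it one needs regularity up to the boundary. Lee \cite{Lee} proves the identity for Brownian motion and boundaries with H\"older exponent above $1/2$, using heat potentials and Volterra equations. Liang and Borovkov \cite[Lemma~5]{LB} obtain the density for $C^2$ boundaries and smooth time-dependent coefficients from the theory of Green's functions. Our proof of Theorem~\ref{th:main} uses no partial differential equation. An earlier relative of \eqref{eq:formula}, for Gaussian processes, is due to Durbin \cite{Du}.
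\end{rem}

To verify \eqref{eq:hyp} we must specify the conditional probability for every $z$. We use the bridge law $\Pr_x^{t,z}$ on $C[0,t]$. Under it $X_t=z$, and for $s<t$ its restriction to $\sigma(X_r,r\le s)$ has the density
\begin{equation}
\label{eq:bridge}
  p(t-s,X_s,z)/p(t,x,z)
\end{equation}
with respect to $\Pr_x$; see \cite{FPY}.

\begin{thm}
\label{th:hyp}
Under the standing assumptions on $\mu$ and $g$, relation \eqref{eq:hyp} holds for all $t\in(a,b)$, with $f(t,x)$ continuous in $t$.
\end{thm}

\begin{rem}
Theorem~2 of \cite{BD} assumes in addition that $I=\R$, $\mu\in C^1$, $g\in C^2(a,b)$, and that $\mu'+\mu^2$ obeys a quadratic lower bound at $-\infty$. Its proof goes through a weak convergence theorem for conditioned Brownian bridges. We use a classical device from parabolic regularity theory, Duhamel's formula with the kernel of killed Brownian motion. Expansions of this kind are applied to hitting times in \cite{FKL}, and the passage from a H\"older bound to a gradient bound at the boundary also appears in \cite{DIRT}.
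\end{rem}

The density \eqref{eq:bridge} is a continuous $\Pr_x$-martingale in $s$, and $X_\tau=g(\tau)$ when $a<\tau<b$. Optional stopping at $\tau$ therefore gives the following consequence of the two theorems, which contains Theorem~3 and Corollary~4 of \cite{BD}.

\begin{cor}
\label{cor:bridge}
Under $\Pr_x$, the time $\tau$ has the continuous density \eqref{eq:formula} on $(a,b)$. Under $\Pr_x^{T,z}$, it has the density
\[
  \frac{p(T-t,g(t),z)}{p(T,x,z)}\,p_\tau(t),\qquad a<t<\min\{b,T\}.
\]
\end{cor}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof1}

Fix $t\in(a,b)$. We first dispose of a null event. If $(X_s)$ is a Brownian motion and $0<\ep<t$, then $\sup_{\ep\le s\le t}(X_s-g(s))$ is the sum of $X_\ep$ and an independent term, so it is a.s.\ non-zero. By (B), the same is true for our diffusion. By \eqref{eq:start}, on $\{S_t=0\}$ this supremum is zero for all small $\ep$. Hence $\Pr_x(S_t=0)=0$. As $\{S_t<0\}\subseteq\{\tau>t\}\subseteq\{\tau\ge t\}\subseteq\{S_t\le0\}$, it follows that
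\begin{equation}
\label{eq:null}
  \{\tau>t\}=\{S_t<0\}\ \text{ a.s.},\qquad \Pr_x(\tau=t)=0.
\end{equation}

\textbf{Step 1: The mass near the boundary.} Put
\[
  Y_s:=g(s)-X_s,\qquad V(r):=\Pr_x(\tau>t,\ Y_t\le r),
\]
and let $c(t)$ be the right-hand side of \eqref{eq:formula}. The function $V$ is continuous and vanishes for $r\le0$. By \eqref{eq:hyp}, \eqref{eq:null} and (A), as $r\downarrow0$,
\begin{equation}
\label{eq:V}
  V(r)=\int_0^r (f(t,x)+o(1))\,y\,p(t,x,g(t)-y)\,dy=(c(t)+o(1))\,r^2.
\end{equation}
Since $V\le1$, there is a constant $C$ such that $V(r)\le Cr^2$ for all $r$.

\textbf{Step 2: A pathwise comparison.} On $(a,b)$ we have
\begin{equation}
\label{eq:Y}
  dY_s=\beta(s,Y_s)\,ds-dW_s,\qquad \beta(s,y):=g'(s)-\mu(g(s)-y),
\end{equation}
with $g':=0$ where the derivative does not exist. Choose $\delta\in(0,b-t)$ and $K\ge1$ such that $|\beta|\le K$ on $[t,t+\delta]\times[-3\delta,3\delta]$. For $0<h\le\delta/K$, let $G_h$ be the event that the oscillation of $W$ on $[t,t+h]$ is less than $\delta$. Scaling and Markov's inequality for the fourth moment give $\Pr_x(G_h^c)=O(h^2)$.

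On $G_h$ and during $[t,t+h]$, the path $Y$ cannot move by $2\delta$ while staying in $[-3\delta,3\delta]$: the noise contributes less than $\delta$, and the drift at most $Kh\le\delta$. So if $|Y|\le\delta$ at some time in $[t,t+h]$, then $|Y|\le3\delta$ on all of $[t,t+h]$, and therefore
\[
  \Big|\min_{t\le s\le t+h}Y_s-(Y_t-M_h)\Big|\le Kh.
\]
There is such a time if $0\le Y_t<M_h$, namely $t$, and also if $t<\tau\le t+h$, namely $\tau$. Thus, on $G_h\cap\{\tau>t\}$,
\begin{equation}
\label{eq:sandwich}
  Y_t<M_h-Kh\quad\Longrightarrow\quad\tau\le t+h\quad\Longrightarrow\quad Y_t\le M_h+Kh.
\end{equation}

\textbf{Step 3: Averaging over the noise.} The variable $M_h$ is independent of the past up to time $t$. By the reflection principle it is distributed as $\sqrt h\,|\xi|$, with $\xi$ standard normal. So \eqref{eq:sandwich} shows that, up to $O(h^2)$, the probability $\Pr_x(t<\tau\le t+h)$ lies between the two numbers
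\[
  \Exp\,V\big(\sqrt h\,|\xi|\pm Kh\big).
\]
By Step~1, the variables $h^{-1}V(\sqrt h\,|\xi|\pm Kh)$ tend to $c(t)\xi^2$ as $h\downarrow0$, and are at most $C(|\xi|+K)^2$ for $h\le1$. Dominated convergence gives
\[
  \lim_{h\downarrow0}h^{-1}\,\Pr_x(t<\tau\le t+h)=c(t)\,\Exp\,\xi^2=c(t).
\]

On $(a,b)$, the distribution function of $\tau$ is continuous by \eqref{eq:null}, and we have shown that its right derivative is the continuous function $c$. A continuous function with zero right derivative is constant, so the distribution function is a primitive of $c$. This proves Theorem~\ref{th:main}. \qed

\begin{rem}
The Markov property of $(X_s)$ was not used. The proof applies unchanged to a locally bounded drift $\mu(s,z)$ that depends on time, provided that $X_t$ has a density that is continuous in $(t,z)$.
\end{rem}

\section{Proof of Theorem~\ref{th:hyp}}
\label{sec:proof2}

The assertion is local in time, so we may assume that $b<\infty$. The set
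\[
  D:=\{(s,y):a<s<b,\ y\ge0,\ g(s)-y\in I\}
\]
is open in $\R\times[0,\infty)$, and the drift $\beta$ in \eqref{eq:Y} is bounded on its compact subsets. The measure $\Pr_x(Y_s\in dy,\ \tau>s)$ has a density $u_s(y)\le p(s,x,g(s)-y)$. We will show that $u_s(y)/y$ has a version that is continuous on $D$, including the edge $y=0$.

There are four steps. The first gives an integral equation for $u$. In the second we use this equation twice, gaining a factor $y^{1/2}$ each time. The third deduces continuity, and the fourth returns to the bridge.

Let $q_r$ be the $N(0,r)$ density, and set
\begin{equation}
\label{eq:k}
  k_r(w,y):=q_r(w-y)-q_r(w+y)=-y\int_{-1}^1q_r'(w+\lambda y)\,d\lambda.
\end{equation}
Primes denote derivatives in $w$, and the constant $C$ may change from line to line.

\begin{lem}
\label{lem:k}
For $\theta\in\{0,\frac12\}$, $0<r\le b$ and $y>0$,
\[
  \int_0^\infty w^\theta\big(|k_r(w,y)|+|k_r'(w,y)|\big)\,dw\le C\,y^{\theta+1/2}\,r^{-3/4}.
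\]
\end{lem}

\begin{proof}
Take $r=1$ first. The second expression in \eqref{eq:k} shows that the integral is $O(y)$ for $y\le1$, and the first that it is $O(y^\theta)$ for $y\ge1$. In both cases it is at most $Cy^{\theta+1/2}$. For general $r$, use $k_r(w,y)=r^{-1/2}k_1(w/\sqrt r,y/\sqrt r)$. The term with $k_r$ is then at most $Cy^{\theta+1/2}r^{-1/4}$, and the term with $k_r'$ is at most $Cy^{\theta+1/2}r^{-3/4}$.
\end{proof}

\textbf{Step 1: Duhamel's formula.} Let $\chi$ be a smooth function on $\R\times[0,\infty)$ with compact support in $D$; it need not vanish at $y=0$. For $t\in(a,b)$ and $\varphi\in C_c^\infty(0,\infty)$, put
\[
  H(s,w):=\int_0^\infty k_{t-s}(w,y)\varphi(y)\,dy,\qquad s<t.
\]
This is the convolution of $q_{t-s}$ with the odd extension of $\varphi$. Hence $H$ is smooth up to $s=t$, where it equals $\varphi$ for $w>0$, and it satisfies $\partial_sH+\frac12H''=0$ and $H(s,0)=0$. Therefore
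\[
  \big(\partial_s+\tfrac12\partial_w^2+\beta\partial_w\big)(\chi H)=\alpha H+\gamma H',
\]
where $\alpha:=\partial_s\chi+\frac12\chi''+\beta\chi'$ and $\gamma:=\chi'+\beta\chi$ are bounded and vanish outside the support of $\chi$.

Apply It\^o's formula to $(\chi H)(s,Y_s)$, stopped at $\tau$. This process is zero for $s$ near $a$, and it is zero at time $\tau$ when $a<\tau\le t$, because then $Y_\tau=0$. The stochastic integral has a bounded integrand, so
\[
  \Exp_x[\chi(t,Y_t)\varphi(Y_t);\,\tau>t]=\int_a^t\Exp_x\big[(\alpha H+\gamma H')(s,Y_s);\,\tau>s\big]\,ds.
\]
Fubini's theorem applies because $\int_0^\infty(|k_r|+|k_r'|)\,dy\le Cr^{-1/2}$ for $r\le b$. As $\varphi$ is arbitrary, for every $t\in(a,b)$ and almost every $y>0$ we obtain
\begin{equation}
\label{eq:duhamel}
  \chi(t,y)\,u_t(y)=\int_a^tR(s,t,y)\,ds,
\end{equation}
where
\[
  R(s,t,y):=\Exp_x\big[\alpha(s,Y_s)k_{t-s}(Y_s,y)+\gamma(s,Y_s)k_{t-s}'(Y_s,y);\,\tau>s\big].
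\]

\textbf{Step 2: Decay at the boundary.} Let $(P_\theta)$ be the statement that, on each compact subset of $D$, one has $u_s(w)\le Cw^\theta$ for every $s$ and almost every $w$. For $\theta\in\{0,\frac12\}$, this statement and Lemma~\ref{lem:k} imply that
\begin{equation}
\label{eq:R}
  |R(s,t,y)|\le C\,y^{\theta+1/2}(t-s)^{-3/4},\qquad a<s<t<b,\quad y>0,
\end{equation}
with $C$ depending on $\chi$. Now $(P_0)$ holds by (A). Insert \eqref{eq:R} with $\theta=0$ into \eqref{eq:duhamel}, taking $\chi=1$ on any given compact subset of $D$. This proves $(P_{1/2})$. Hence \eqref{eq:R} holds with $\theta=\frac12$ for every $\chi$.

\textbf{Step 3: Continuity.} By the second expression in \eqref{eq:k} and bounded convergence, for each $s$ the ratio $R(s,t,y)/y$ extends to a continuous function of $(t,y)\in(s,b)\times[0,\infty)$. Call it $\rho(s,t,y)$, and put $\rho(s,t,y):=0$ for $t\le s$. Suppose that $(t_n,y_n)\to(t,y)$ in $D$. Then $\rho(s,t_n,y_n)\to\rho(s,t,y)$ for all $s\ne t$. By Step~2 we have $|\rho(s,t_n,y_n)|\le C|t_n-s|^{-3/4}$, so these functions of $s$ are uniformly integrable on $(a,b)$. Thus $\int_a^b\rho(s,t,y)\,ds$ is continuous on $D$.

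We can take $\chi=1$ near any point of $D$, and continuous versions agree where their domains overlap. So \eqref{eq:duhamel} yields a continuous function $v$ on $D$ such that $u_t(y)=y\,v(t,y)$ for every $t$ and almost every $y$.

\textbf{Step 4: The bridge.} For $s\in(a,b)$ and $z\in I$, define
\[
  \psi(s,z):=(g(s)-z)\,\frac{v(s,g(s)-z)}{p(s,x,z)}\quad\text{if }z\le g(s),
\]
and $\psi(s,z):=0$ otherwise. This function is continuous. By \eqref{eq:null} it is a version of $\Pr_x(S_s<0\,|\,X_s=z)$, and in particular $0\le\psi\le1$. Since the density \eqref{eq:bridge} depends on the path only through $X_s$,
\[
  \Pr_x^{t,z}(S_s<0)=\Exp_x^{t,z}\,\psi(s,X_s),\qquad a<s<t<b.
\]
For $z<g(t)$, letting $s\uparrow t$ gives $\Pr_x^{t,z}(S_t<0)=\psi(t,z)$. Hence \eqref{eq:hyp} holds with the continuous function $f(t,x)=v(t,0)/p(t,x,g(t))$. This proves Theorem~\ref{th:hyp}. \qed

\section{Examples}
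\label{sec:examples}

{\em Example {\em 1}: A Boundary with a Corner.} Let $X=W$ and $g(s)=1+m\max\{s-1,0\}$, where $m\ne0$. Corollary~\ref{cor:bridge} says that $p_\tau$ is continuous at the corner $t=1$, and this can be checked directly. The classical formula for a linear boundary gives $p_\tau(t)=q_t(1)/t$ for $t<1$. Also, $u_1(y)=k_1(1,y)\sim2q_1(1)\,y$ as $y\downarrow0$. Restarting the process at time $1$ and substituting $y=\sqrt r\,\eta$, we find that, as $r\downarrow0$,
\[
  p_\tau(1+r)=\int_0^\infty u_1(y)\,\frac yr\,q_r(y+mr)\,dy\ \longrightarrow\ 2q_1(1)\int_0^\infty\eta^2q_1(\eta)\,d\eta=q_1(1).
\]
This agrees with the limit from the left.

\medskip

{\em Example {\em 2}: Bessel Processes.} A Bessel process of dimension $d\ge2$ started at $x>0$ stays in $I=(0,\infty)$, where its drift $\mu(z)=(d-1)/(2z)$ is locally bounded. Theorems~\ref{th:main} and~\ref{th:hyp} and Corollary~\ref{cor:bridge} therefore apply to it, for every positive locally Lipschitz boundary with $g(0)>x$. Borovkov and Downes anticipated such an extension to the half-line in the remark following their Corollary~4.

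\begin{thebibliography}{99}

\bibitem{BS} A.N. Borodin and P. Salminen. \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed. Birkh\"auser, Basel, 2002.

\bibitem{BD} K. Borovkov and A.N. Downes. On boundary crossing probabilities for diffusion processes. \emph{Stochastic Process. Appl.} \textbf{120} (2010), 105--129. Results are numbered here as in arXiv:0811.2629.

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e. Global solvability of a networked integrate-and-fire model of McKean--Vlasov type. \emph{Ann. Appl. Probab.} \textbf{25} (2015), 2096--2133.

\bibitem{DB} A.N. Downes and K. Borovkov. First passage densities and boundary crossing probabilities for diffusion processes. \emph{Methodol. Comput. Appl. Probab.} \textbf{10} (2008), 621--644.

\bibitem{DL} D. Duffie and D. Lando. Term structures of credit spreads with incomplete accounting information. \emph{Econometrica} \textbf{69} (2001), 633--664.

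\bibitem{Du} J. Durbin. The first-passage density of a continuous Gaussian process to a general boundary. \emph{J. Appl. Probab.} \textbf{22} (1985), 99--122.

\bibitem{FPY} P. Fitzsimmons, J. Pitman and M. Yor. Markovian bridges: construction, Palm interpretation, and splicing. In \emph{Seminar on Stochastic Processes, 1992}, Birkh\"auser, Boston, 1993, 101--134.

\bibitem{FKL} N. Frikha, A. Kohatsu-Higa and L. Li. On the first hitting times of one dimensional elliptic diffusions. arXiv:1609.09327, 2016.

\bibitem{HLS} B. Hambly, S. Ledger and A. S{\o}jmark. A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} \textbf{29} (2019), 2338--2373.

\bibitem{IM} K. It\^o and H.P. McKean. \emph{Diffusion Processes and Their Sample Paths}. Springer, Berlin, 1965.

\bibitem{Lee} J. Lee. First passage time densities through H\"older curves. arXiv:1607.04859, 2016.

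\bibitem{LB} V. Liang and K. Borovkov. On time-dependent boundary crossing probabilities of diffusion processes as differentiable functionals of the boundary. arXiv:2401.16787, 2024.

\bibitem{LS} R.S. Liptser and A.N. Shiryaev. \emph{Statistics of Random Processes I: General Theory}, 2nd ed. Springer, Berlin, 2001.

\end{thebibliography}

\end{document}
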